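# Recoloring Graphs with Recourse Budget Nearly Linear in Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to keep a growing graph optimally colored while changing few colors. The number of recolorings per inserted vertex is the recourse budget. We give a randomized algorithm that maintains a $k$-coloring of any $k$-colorable graph of treewidth $w$ with expected amortized recourse budget $O(w\log^3 n)$ against an oblivious adversary. For interval graphs we obtain $O((k\log k+\log n)\log^2 n)$. The best published bound for this class was $O(k\cdot k!\sqrt n)$, and a published bound polynomial in $k$ and $\log n$ covered only unit intervals. We also prove that, on graphs of treewidth $w$, every algorithm needs a budget of $\Omega(w\log w\log n)$ and every deterministic algorithm needs $2^{\Omega(w)}$.

The method works for arbitrary binary constraints. As a byproduct, an up-growing order of width $k$ can be kept partitioned into $k$ chains with expected amortized recourse budget $O(k\log^3 n)$.

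## 1. Introduction

A *proper $k$-coloring* gives every vertex of a graph one of $k$ colors so that adjacent vertices get different colors. The least such $k$ is the chromatic number $\chi$. It is NP-hard to approximate $\chi$ within $n^{1-\epsilon}$ [14], but optimal colorings are easy to compute for interval graphs, chordal graphs and graphs of bounded treewidth.

We ask whether these colorings can also be maintained. Vertices arrive one by one, and a proper coloring must be shown after every arrival. Old vertices may be recolored, and the number of recolorings per arrival is the *recourse budget*. Budget zero gives the online model, in which $k$-colorable interval graphs require $3k-2$ colors [10].

For general graphs, Barba et al. [3] and Solomon and Wein [13] trade recolorings for additional colors. Azar et al. [2] study recoloring under competitive analysis. For $k$-colorable interval graphs, Bosek, Disser, Feldmann, Pawlewicz and Zych-Pawlewicz [4] maintain $2k$ colors with amortized budget $O(\log n)$. For an optimal coloring they prove an upper bound of $O(k\cdot k!\sqrt n)$, and a lower bound of $\Omega(k)$ when $k=O(\sqrt n)$. Bosek and Zych-Pawlewicz [5] reduce the upper bound to $O(k^7\log n)$ for unit intervals. They also show that removals force a budget of $\Omega(n)$, already for two colors. Their algorithm depends on all intervals having the same length.

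Our main result is that small separators alone make a small budget possible. For every $k$-colorable graph of treewidth $w$, an expected amortized budget of $O(w\log^3 n)$ suffices to maintain a $k$-coloring (Theorem 4.2). No decomposition is given to the algorithm. This yields $O(k\log^3 n)$ for all chordal graphs and $O(\sqrt n\log^3 n)$ for 4-coloring planar graphs. For interval graphs we sharpen the bound to $O((k\log k+\log n)\log^2 n)$ (Theorem 5.1).

The treewidth bound is optimal up to logarithmic factors (Theorem 2.3), and it requires randomness (Theorem 2.4). On graphs of treewidth $O(\log n)$ our budget is $O(\log^4 n)$, while deterministic algorithms need $\Omega(n/\log^{3/2}n)$. Our running time is exponential in the treewidth. For unit intervals and fixed $k$, the deterministic bound of [5] remains better by a factor of $\log^2 n$.

The result extends to arbitrary binary constraints, and this has a consequence for chain partitioning. An order is *up-growing* if every element is maximal when it arrives. Felsner [8] showed that deterministic online algorithms need $\binom{k+1}{2}$ chains for such orders of width $k$. With budget $O(k\log^3 n)$ we need only $k$ chains (Theorem 5.2).

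Our algorithm guesses a separator together with its colors, and recurses on the remaining components. A guess may name vertices that have not arrived yet. The difficulty is that changing one guess restarts all guesses below it, so losses could multiply over the levels of the recursion. We construct a potential under which they only add. Several ingredients are known: exponential weights [12], correlated sampling [11], and entropy weighted by scale, used by Coester and Lee [6] for metrical task systems. The closest method we know is that of Gima, Kumabe and Yoshida [9]. They use exponential weights in a dynamic program over a balanced tree decomposition to make approximate solutions stable under changes of vertex weights. Their graph and decomposition are fixed. Here the constraints change, components merge, and a future vertex can destroy any chosen separator.

Section 2 states the problems and the lower bounds, which are proved in the appendices. Section 3 solves an abstract MERGING game. Section 4 derives the main result from it, and Section 5 treats intervals and orders.

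## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$. For a vertex set $S$, let $\partial S$ be the set of vertices outside $S$ with a neighbor in $S$.

A *tree decomposition* of a graph is a tree whose nodes are vertex sets, called bags. Every edge lies in some bag, and the bags containing any given vertex form a nonempty subtree. The *treewidth* is the least $w$ for which there is a decomposition with bags of size at most $w+1$. A chordal graph with clique number $k$ has chromatic number $k$ and treewidth $k-1$. Interval graphs are chordal. We use the following standard fact.

**Claim 2.1** (see [7, Chapter 7]). *If $G$ has treewidth at most $w$ and $U\subseteq V(G)$, then there is a set $X$ of at most $w+1$ vertices such that every component of $G-X$ contains at most $|U|/2$ vertices of $U$.*

We also need a standard form of correlated sampling. Let $\Lambda$ be finite, and let $(E_\lambda)_{\lambda\in\Lambda}$ be independent exponential random variables of rate 1. For a distribution $p$ on $\Lambda$, let $\mathsf{pick}(p)$ be the element $\lambda$ of its support that minimizes $E_\lambda/p(\lambda)$. The total variation distance is $d(p,p')=1-\sum_\lambda\min(p(\lambda),p'(\lambda))$.

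**Observation 2.2.** *The element $\mathsf{pick}(p)$ has distribution $p$, and $\Pr[\mathsf{pick}(p)\ne\mathsf{pick}(p')]\le 2d(p,p')$.*

*Proof.* Among independent exponential variables, each is the smallest with probability proportional to its rate. This gives the first statement. Put $m_\lambda=\min(p(\lambda),p'(\lambda))$, $M_\lambda=\max(p(\lambda),p'(\lambda))$ and $d=d(p,p')$. If $m_\lambda>0$, both picks equal $\lambda$ whenever $E_\lambda/m_\lambda<E_\mu/M_\mu$ for all $\mu\neq\lambda$. This has probability at least $m_\lambda/\sum_\mu M_\mu=m_\lambda/(1+d)$. So the picks agree with probability at least $(1-d)/(1+d)\ge1-2d$. ∎

We now state our three problems. In all upper bounds the adversary is *oblivious*: the input is fixed before the random choices are made, and is revealed step by step.

**MERGING game.** There is a set $V$ of $n$ items, an alphabet $\Lambda$ of $N$ letters, and a depth $D\ge 1$. A *position* consists of:

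- for every word $\alpha$ of length at most $D$, a partition $\mathcal P(\alpha)$ of $V$ into *cells*, where $\mathcal P(\alpha\lambda)$ refines $\mathcal P(\alpha)$ for every letter $\lambda$;
- for every word $\alpha$ of length $D$, a set $B(\alpha)\subseteq V$ of *banned* items.

A *solution* gives every item $v$ a word $a(v)$ of length $D$ such that:

- **(S1)** $v\notin B(a(v))$;
- **(S2)** if $a(v)$ begins with $\alpha\lambda$, then so does $a(u)$ for every $u$ in the cell of $\mathcal P(\alpha)$ that contains $v$.

The adversary reveals positions $0,1,\dots,T$. Cells only merge and bans only accumulate: $\mathcal P_{t-1}(\alpha)$ refines $\mathcal P_t(\alpha)$, and $B_{t-1}(\alpha)\subseteq B_t(\alpha)$. The last position has a solution, which is then a solution of every earlier position. The player answers each position with a solution. The cost of a step is the number of items whose word changes.

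**INCREMENTAL CONSTRAINT REPAIR problem.** We are given $n\ge2$ variables with values in $[q]$, and a number $w\ge1$. A *constraint* forbids some values of one variable, or some pairs of values of two variables. Initially there are no constraints, and each step adds some. The graph $G_t$ joins two variables if they share a constraint after step $t$. The final system is satisfiable and its graph has treewidth at most $w$. We must maintain a satisfying assignment, and we count the changes of values.

**INCREMENTAL RECOLORING problem.** We are given $k$. The $n$ vertices of a $k$-colorable graph arrive one by one, with their edges to earlier vertices. We must maintain a proper $k$-coloring. The amortized recourse budget is the total number of recolorings divided by $n$.

The following lower bounds for INCREMENTAL RECOLORING are proved in Appendices A and B.

**Theorem 2.3.** *For all sufficiently large $k$ and all $n\ge k^3$, every randomized algorithm has expected amortized recourse budget $\Omega(k\log k\log n)$ on some input of treewidth less than $3k$.*

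**Theorem 2.4.** *For all even $k\ge2$ and all $n\ge2^{k+1}$, every deterministic algorithm has amortized recourse budget $\Omega(2^k/k^{3/2})$ on some input of treewidth less than $2k$.*

## 3. The Merging Game

A simple special case of the game is set union. When two cells with different letters merge, the smaller one can adopt the letter of the larger one, at a total cost of $O(n\log n)$. In the full game a letter may also become unusable because of what happens at greater depth. We show that this costs little more.

**Theorem 3.1.** *The MERGING game has a randomized strategy with expected total cost at most $5nD^2\ln(nN)$. Its solution depends only on the current position and on random choices made at the start.*

**The potential.** Fix a position. We define $\Phi(\alpha,S)\in[0,\infty]$ for $S\in\mathcal P(\alpha)$, starting from the longest words. For a union $U$ of cells of $\mathcal P(\alpha)$, the notation $\Phi(\alpha,U)$ means the sum over those cells.

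If $|\alpha|=D$, let $\Phi(\alpha,S)=0$ when $S\cap B(\alpha)=\emptyset$, and $\Phi(\alpha,S)=\infty$ otherwise. If $|\alpha|<D$, then $S$ is a union of cells of each $\mathcal P(\alpha\lambda)$, and we put
$$
\Phi(\alpha,S)=-|S|\,\ln\Bigg(\frac1{N|S|}\sum_{\lambda\in\Lambda}e^{-\Phi(\alpha\lambda,S)/|S|}\Bigg). \tag{1}
$$
The argument of the logarithm is at most 1, so $\Phi\ge0$. When (1) is finite, let $p_{\alpha,S}$ be the distribution on $\Lambda$ proportional to $e^{-\Phi(\alpha\lambda,S)/|S|}$. Its support consists of the letters with $\Phi(\alpha\lambda,S)<\infty$. For each such letter, (1) can be rewritten as
$$
\Phi(\alpha,S)=\Phi(\alpha\lambda,S)+|S|\ln\big(N\,|S|\,p_{\alpha,S}(\lambda)\big). \tag{2}
$$
We denote the empty word by $\varepsilon$.

**Lemma 3.2.** *If the position has a solution, then $\Phi(\varepsilon,V)\le nD\ln(nN)$.*

*Proof.* Fix a solution. We show by downward induction on $|\alpha|$ that
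$$\Phi(\alpha,S)\le|S|(D-|\alpha|)\ln(nN)$$
for every cell $S\in\mathcal P(\alpha)$ whose items all have words beginning with $\alpha$. For $|\alpha|=D$ this is (S1). Otherwise, by (S2), the items of $S$ share their next letter $\lambda$. Keeping only this term in (1) gives $\Phi(\alpha,S)\le\Phi(\alpha\lambda,S)+|S|\ln(nN)$. Now apply the induction hypothesis to the cells of $\mathcal P(\alpha\lambda)$ inside $S$. ∎

**The strategy.** At the start, draw $D$ independent families of exponential variables. They define maps $\mathsf{pick}_0,\dots,\mathsf{pick}_{D-1}$. In every position, build the word of an item $v$ letter by letter. Given the prefix $\alpha$ of length $j<D$, take the cell $S\in\mathcal P(\alpha)$ containing $v$ and append $\mathsf{pick}_j(p_{\alpha,S})$.

The first cell has finite potential by Lemma 3.2. Each chosen letter keeps the potential of the next cell finite. Hence the strategy is well defined and (S1) holds. Two items in one cell of $\mathcal P(\alpha)$ also share a cell for every prefix of $\alpha$. If the word of one begins with $\alpha$, they therefore make the same first $|\alpha|+1$ choices, which gives (S2).

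**One step of the game.** Consider two consecutive positions, and mark the objects of the new one with primes. Call $(\alpha,S)$ *live* if $S\in\mathcal P'(\alpha)$ and $\Phi'(\alpha,S)<\infty$. For a live pair put
$$\Delta(\alpha,S)=\Phi'(\alpha,S)-\Phi(\alpha,S).$$
This makes sense because $S$ is a union of old cells. We extend $\Delta$ additively to unions of live cells.

The next lemma is the core of the proof. The increase of the potential of a cell bounds both the expected increase below it and the cost of changing its letter.

**Lemma 3.3.** *If $(\alpha,S)$ is live, then $\Phi(\alpha,S)<\infty$ and $\Delta(\alpha,S)\ge0$. Suppose also that $j=|\alpha|<D$. Let $S_1,\dots,S_r$ be the cells of $\mathcal P(\alpha)$ inside $S$, and write $p'=p'_{\alpha,S}$ and $p_i=p_{\alpha,S_i}$. Then*
$$
\sum_{\lambda:\,p'(\lambda)>0}p'(\lambda)\,\Delta(\alpha\lambda,S)\le\Delta(\alpha,S), \tag{3}
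$$
$$
\sum_{i=1}^r|S_i|\cdot\Pr\big[\mathsf{pick}_j(p_i)\ne\mathsf{pick}_j(p')\big]\le5\Delta(\alpha,S). \tag{4}
$$

*Proof.* We use downward induction on $|\alpha|$. If $|\alpha|=D$, no item of $S$ is banned at $\alpha$ in either position, so both potentials are zero.

Let $|\alpha|<D$, and take any $\lambda$ with $p'(\lambda)>0$. All cells of $\mathcal P'(\alpha\lambda)$ inside $S$ are live. By induction, $\Delta(\alpha\lambda,S)\ge0$ and
$$\sum_i\Phi(\alpha\lambda,S_i)=\Phi(\alpha\lambda,S)<\infty.$$
So each $\Phi(\alpha,S_i)$ is finite and each $p_i(\lambda)$ is positive. Put $\theta_i=|S_i|/|S|$. Subtract identity (2) for all the old cells $S_i$ from identity (2) for the new cell $S$. This gives
$$
\Delta(\alpha,S)=\Delta(\alpha\lambda,S)+|S|\sum_i\theta_i\ln\frac{p'(\lambda)}{\theta_i\,p_i(\lambda)}. \tag{5}
$$
Average (5) over $\lambda$ drawn from $p'$. We have $\ln(1/\theta_i)\ge0$, and $\sum_\lambda p'(\lambda)\ln\frac{p'(\lambda)}{p_i(\lambda)}\ge0$ by Jensen's inequality. This proves (3), and hence also $\Delta(\alpha,S)\ge0$.

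For (4), put $\delta=\Delta(\alpha,S)/|S|$. Drop the nonnegative term $\Delta(\alpha\lambda,S)$ from (5) and use the weighted inequality of arithmetic and geometric means:
$$
e^{-\delta}p'(\lambda)\le\prod_i\big(\theta_ip_i(\lambda)\big)^{\theta_i}\le\sum_i\theta_i^2\,p_i(\lambda). \tag{6}
$$
This also holds when $p'(\lambda)=0$. Assume that $S_1$ is a largest old cell. Summing (6) over $\lambda$ gives $1-\delta\le e^{-\delta}\le\sum_i\theta_i^2\le\theta_1$. Thus $1-\theta_1\le\delta$, and the other old cells contribute at most $\delta|S|$ to (4).

Next, for every $\lambda$,
$$
\min\big(p'(\lambda),p_1(\lambda)\big)\ge e^{-\delta}p'(\lambda)-\sum_{i\ge2}\theta_i\,p_i(\lambda).
$$
Indeed, the right side is clearly at most $p'(\lambda)$, and it is at most $p_1(\lambda)$ by (6). Summing over $\lambda$ gives
$$1-d(p',p_1)\ge e^{-\delta}-(1-\theta_1)\ge1-2\delta.$$
By Observation 2.2, the cell $S_1$ contributes at most $4\delta|S|$ to (4). ∎

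*Proof of Theorem 3.1.* Fix one step. For $S\in\mathcal P'(\alpha)$, let $\rho(\alpha,S)$ be the probability that the new words of the items of $S$ begin with $\alpha$. This is the same event for all these items, and it can occur only if $(\alpha,S)$ is live. Put
$$
A_j=\sum_{(\alpha,S)\text{ live},\ |\alpha|=j}\rho(\alpha,S)\,\Delta(\alpha,S).
$$
For every cell $R\in\mathcal P'(\alpha\lambda)$ inside a live cell $S$ we have $\rho(\alpha\lambda,R)=\rho(\alpha,S)\,p'_{\alpha,S}(\lambda)$. So (3) gives $A_{j+1}\le A_j$. Also $A_0=\Phi'(\varepsilon,V)-\Phi(\varepsilon,V)$.

Suppose the old and new words of $v$ first differ at letter $j+1$, after a common prefix $\alpha$. Let $S_i\subseteq S$ be the old and new cells of $v$ at $\alpha$. Then two events occur:

- the new word of $v$ begins with $\alpha$;
- $\mathsf{pick}_j(p_{\alpha,S_i})\ne\mathsf{pick}_j(p'_{\alpha,S})$.

The positions do not depend on the random choices. Hence, for fixed $\alpha$ and $v$, the first event depends only on $\mathsf{pick}_0,\dots,\mathsf{pick}_{j-1}$ and the second only on $\mathsf{pick}_j$. They are independent. By (4), the expected number of such items $v$ is at most $5A_j\le5A_0$.

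The expected cost of the step is therefore at most $5D\big(\Phi'(\varepsilon,V)-\Phi(\varepsilon,V)\big)$. These bounds telescope over the steps. The initial potential is nonnegative, and the final one is at most $nD\ln(nN)$ by Lemma 3.2. ∎

## 4. Constraint repair and recoloring problems

We first solve the more general problem.

**Theorem 4.1.** *There is a randomized algorithm for INCREMENTAL CONSTRAINT REPAIR that makes $O(wn\log(nq)\log^2n)$ changes of values in expectation, regardless of the number of steps. Each step takes $(nq)^{O(w)}$ operations on real numbers, including exponentials and logarithms.*

*Proof.* We turn the input into a MERGING game.

**The REPAIR algorithm.** The items are the variables. A letter is an assignment of values to at most $2w+2$ variables, and we say that it *mentions* these variables. Thus $N\le(nq+1)^{2w+2}$. The depth is $D=\lfloor\log_2n\rfloor+1$.

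A word $\alpha$ defines a partial assignment $\phi_\alpha$, in which every variable takes its value from the first letter that mentions it. The partition $\mathcal P_t(\alpha)$ consists of:

- a singleton for every variable assigned by $\phi_\alpha$;
- the components of the graph obtained from $G_t$ by deleting these variables. We call them *open* cells.

For a word $\alpha$ of length $D$, we put $v$ in $B_t(\alpha)$ if one of the following holds.

- **(B1)** No letter of $\alpha$ mentions $v$.
- **(B2)** For the shortest prefix $\beta$ of $\alpha$ that mentions $v$, the assignment $\phi_\beta$ violates a current constraint involving $v$. Here all variables of the constraint must be assigned by $\phi_\beta$.
- **(B3)** For some prefix $\beta$ of $\alpha$, the variable $v$ lies in an open cell $S\in\mathcal P_t(\beta)$ with $|\partial S|>4w+4$.

Condition (B3) serves only to limit the running time. The algorithm plays the strategy of Theorem 3.1. From the solution $a$ it outputs the assignment $c(v)=\phi_{a(v)}(v)$.

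**Analysis.** Appending a letter refines the partition, and adding constraints can only merge cells. Bans of types (B1) and (B2) clearly persist. Bans of type (B3) persist too: the neighbors of an open cell are assigned variables, so they remain neighbors of the open cell that later contains it. Two things remain to be checked.

*Every solution gives a satisfying assignment.* Constraints on one variable hold by (B2). Consider a constraint on $u$ and $v$. Suppose $u$ is first mentioned by letter $j$ of $a(u)$, and $v$ by letter $j'\ge j$ of $a(v)$. A common prefix of $a(u)$ and $a(v)$ of length less than $j$ mentions neither variable. Since $u$ and $v$ are adjacent, they lie in one open cell for that prefix, and by (S2) their next letters agree. So the two words share their first $j$ letters. The prefix of $a(v)$ of length $j'$ therefore assigns $c(u)$ to $u$ and $c(v)$ to $v$. As (B2) does not apply to $v$, the constraint is satisfied.

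*The last position has a solution.* Fix an assignment $c^*$ that satisfies the final system. We choose letters from the top down, one for each cell reached, so (S2) holds. All letters are restrictions of $c^*$, which excludes (B2). Assigned singletons receive the empty letter. We maintain that every open cell $S$ reached after $j$ letters satisfies
$$|S|\le n/2^j\qquad\text{and}\qquad|\partial S|\le4w+4.$$
This holds for $j=0$, when the cells are the components of the final graph.

Given such a cell $S$, apply Claim 2.1 to the final graph twice, with $U=S$ and with $U=\partial S$. Let $X$ be the union of the two separators, and choose the letter $c^*|_X$. Let $R\subseteq S$ be a resulting open cell. It is connected and avoids $X$, so $|R|\le|S|/2$. Moreover $\partial R\subseteq X\cup\partial S$. The set $R\cup(\partial R\setminus X)$ is connected and avoids $X$, so it contains at most half of $\partial S$. Hence $|\partial R|\le|X|+|\partial S|/2\le4w+4$.

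The invariant excludes (B3). Since $n/2^D<1$, no open cell is left after $D$ letters, which excludes (B1).

A variable changes its value only if its word changes. By Theorem 3.1, the expected number of changes is at most
$$5(2w+3)\,n\,(\log_2n+1)^2\ln(nq+1).$$

**Running time.** If $\alpha$ already forces a ban of type (B2) or (B3) on an item of $S$, then $\Phi(\alpha,S)=\infty$. Otherwise an assigned singleton has potential zero, and the potential of an open cell depends only on $|\alpha|$, $S$ and the values on $\partial S$. Such a cell is determined by one of its vertices and by the set $\partial S$, which has at most $4w+4$ elements. So there are $(nq)^{O(w)}$ potentials to compute, each by formula (1) with $N$ terms. ∎

Our main result on coloring follows.

**Theorem 4.2.** *INCREMENTAL RECOLORING has a randomized algorithm with expected amortized recourse budget $O(w\log^3n)$, where $w\ge1$ bounds the treewidth of the final graph. It needs to know neither $n$ nor $w$. If $k$ is not given and every intermediate graph must be colored optimally, the budget is $O(\chi w\log^3n)$, where $\chi$ is the final chromatic number.*

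*Proof.* Suppose first that $n$ and $w$ are known. Use one variable for each arrival number and $q=\min(k,n)$ values. Every edge is a constraint that forbids equal values. Vertices that have not arrived are unconstrained. Theorem 4.1 gives $O(wn\log^3n)$ recolorings in total.

In general, let $\hat n\ge2$ and $\hat w\ge1$ be the least powers of two that bound the current size and treewidth. Restart the algorithm whenever one of them changes. The restart times depend only on the input. A phase, including its restart, costs $O(\hat w\hat n\log^3\hat n)$ in expectation. The product $\hat w\hat n$ at least doubles from phase to phase, so the total is $O(wn\log^3n)$.

For the last statement, also restart whenever the chromatic number grows. This creates at most $\chi$ periods, each of cost $O(wn\log^3n)$. ∎

The proof applies unchanged if edges may also be inserted between old vertices.

**Corollary 4.3.** *A $k$-coloring of a $k$-colorable graph can be maintained with expected amortized recourse budget*

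1. *$O(k\log^3n)$ for chordal graphs and circular-arc graphs;*
2. *$O(\sqrt n\log^3n)$ for planar graphs, and for graphs excluding any fixed minor.*

*Proof.* A $k$-colorable chordal graph has treewidth less than $k$. Deleting the at most $k$ arcs through one point turns a circular-arc graph into an interval graph, so its treewidth is less than $2k$. Graphs excluding a fixed minor have treewidth $O(\sqrt n)$ [1]. ∎

## 5. Interval graphs and up-growing orders

The bound of Theorem 4.1 is only logarithmic in the number of values. So one variable may describe the colors of a whole clique, or the tops of all chains. In both applications we assume that $n$ is known. Doubling removes this assumption, as above.

**Theorem 5.1.** *Suppose that $n$ intervals arrive online and at most $k$ of them contain any one point. A proper $k$-coloring can be maintained with expected amortized recourse budget $O((k\log k+\log n)\log^2n)$, using $(n\cdot k!)^{O(1)}$ operations per insertion.*

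*Proof.* We use half-open intervals $[x,y)$ and order them by left endpoints, breaking ties by arrival time. For an interval $I$, list the present intervals that contain its left endpoint, in order of arrival. This list has length at most $k$, contains $I$, and grows only at its end.

The variable of $I$ is a permutation $\pi_I$ of $[k]$. It proposes the color $\pi_I(i)$ for the $i$-th interval on the list. After each insertion, add a constraint for every two intervals that are currently consecutive in the order. It requires their variables to propose equal colors for all intervals on both lists.

The lists containing a given interval belong to consecutive intervals in the order. So in a satisfying assignment all proposals for that interval agree, and they define its color. Two intersecting intervals appear together on the list of the later one in the order, and hence get different colors. Conversely, a proper coloring of the final instance is injective on every list. Extending these injections to permutations satisfies all constraints ever added.

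A new variable becomes adjacent only to its predecessor and successor. If both exist, they were consecutive and so are already adjacent. The constraint graph is therefore chordal with clique number at most 3, and it has treewidth at most 2. The color of $I$ is read from a fixed entry of $\pi_I$, so it changes only when $\pi_I$ does. Apply Theorem 4.1 with $w=2$ and $q=k!$. ∎

**Theorem 5.2.** *An up-growing order of width at most $k$ can be kept partitioned into $k$ numbered, possibly empty, chains with $O(k\log^3n)$ expected amortized reassignments per element.*

*Proof.* Name the elements $1,\dots,n$ in order of arrival. The variable $y_t\in\{0,\dots,n\}^k$ lists the top elements of the chains among the first $t$ elements, with 0 for an empty chain. Let $y_0$ be the constant zero tuple. When $t$ arrives, require that $y_t$ arise from $y_{t-1}$ by replacing one entry with $t$. The replaced entry must be 0 or an element below $t$.

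The arrival order is a linear extension, so these constraints describe exactly the partitions into $k$ numbered chains. They are satisfiable by Dilworth's theorem. The constraint graph is a path, and the chain of $t$ is determined by $y_t$. Apply Theorem 4.1 with $w=1$ and $q=(n+1)^k$. ∎

The graphs in Theorem 2.4 are not interval graphs, and the proof of Theorem 5.2 uses the up-growing assumption. We leave two questions open.

**Problem 5.3.** *Is there a deterministic algorithm that maintains a $k$-coloring of a $k$-colorable interval graph with amortized recourse budget polynomial in $k$ and $\log n$? Does Theorem 5.2 extend to arbitrary arrival orders?*

## Appendix A. Lower bound for randomized algorithms

A *layer* is a clique on $k$ numbered vertices. For layers $X=(x_1,\dots,x_k)$ and $Y=(y_1,\dots,y_k)$, a proper $k$-coloring $c$ determines a permutation $\pi_{XY}$ by $c(x_a)=c(y_{\pi_{XY}(a)})$. To *link* $X$ to $Y$ by a set $\Pi$ of permutations, join $x_a$ to $y_b$ unless $b=\pi(a)$ for some $\pi\in\Pi$.

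Linking by $\{\tau\}$ forces $\pi_{XY}=\tau$. Linking by $\{\mathrm{id},\sigma\}$, where $\sigma$ is a $k$-cycle, allows exactly these two permutations. Indeed, if $\pi_{XY}(a)=\sigma(a)$, then $\pi_{XY}$ cannot fix $\sigma(a)$, so it follows $\sigma$ around the whole cycle.

A *block* is a sequence of layers, each linked to the next by $\{\mathrm{id}\}$. A block is *rigid*: its color classes do not depend on the coloring, and each class meets every layer once. Thus recoloring one vertex of a block recolors its whole class.

**Claim A.1.** *For large $k$ and $m=\lfloor\frac k8\log_2k\rfloor$, there are $k$-cycles $\sigma_1,\dots,\sigma_m$ such that any two of the $2^m$ products $\sigma_m^{e_m}\cdots\sigma_1^{e_1}$, with $e_s\in\{0,1\}$, differ on at least $k/2$ points.*

*Proof.* Suppose that $i<m$ cycles have been chosen. The next cycle must differ on at least $k/2$ points from $g'g^{-1}$, for every two products $g,g'$ of the chosen cycles. There are $4^i<k^{k/4}$ such pairs. Each excludes at most $\binom ks s!\le k^{k/2}$ permutations, where $s=\lfloor k/2\rfloor$. For large $k$ there are $(k-1)!\ge k^{3k/4}$ cycles, so one remains. ∎

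*Proof of Theorem 2.3.* Let $h$ be the largest integer with $3km2^h\le n$. Then $km2^h>n/6$. Since $n\ge k^3$ and $k$ is large, $h=\Omega(\log n)$.

First present $2^h$ blocks of $m$ layers each, with a *bridge* between every two consecutive blocks. Bridge $i$ is a sequence of layers $X_0,\dots,X_m$. Here $X_0$ is the last layer of block $i$, and $X_m$ is the first layer of block $i+1$. The layer $X_{s-1}$ is linked to $X_s$ by $\{\mathrm{id},\sigma_s\}$.

To *settle* this link, choose $\tau\in\{\mathrm{id},\sigma_s\}$ by a fair coin and insert a new layer $Z$. Link $X_{s-1}$ to $Z$ by $\{\mathrm{id}\}$, and $Z$ to $X_s$ by $\{\tau\}$. In phase $j=1,\dots,h$, settle one by one all links of the $2^{h-j}$ bridges with $i\equiv2^{j-1}\pmod{2^j}$.

The graph can be $k$-colored from left to right. It has at most $n$ vertices, and we pad it with isolated ones. Take as bags the pairs of consecutive original layers, together with the settling layer between them, if there is one. This shows that the treewidth is less than $3k$.

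Consider the settling of a link in phase $j$. On each side of its bridge lie $2^{j-1}$ blocks joined by settled bridges. They form a rigid graph whose color classes have at least $m2^{j-1}$ vertices each. With probability $1/2$, the coin disagrees with the current coloring. In that case, by Claim A.1, the permutation $\pi_{X_0X_m}$ changes on at least $k/2$ points. Each such point gives a class on the left and a class on the right that had equal colors and now have different ones. One of the two is recolored entirely, and different points give different classes.

The expected total number of recolorings is thus at least
$$
\sum_{j=1}^h2^{h-j}\cdot m\cdot\frac12\cdot\frac k2\cdot m2^{j-1}=\frac{hkm^22^h}{8}\ge\frac{hmn}{48}.
$$
The coins are independent of the algorithm, so some fixed outcome of them attains this bound. ∎

## Appendix B. Lower bound for deterministic algorithms

*Proof of Theorem 2.4.* Present two blocks of $m=\lfloor n/(4k)\rfloor$ layers each, with no edges between them. Let $X$ be the last layer of the first block, and let $Y$ be the first layer of the second. Fix $A\subset X$ with $|A|=k/2$, and put $M=\binom{k}{k/2}$.

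Play $M-1$ rounds. In each round, let $C\subset Y$ be the set of vertices that currently have the same colors as $A$. Insert a vertex $z$ adjacent to $A\cup(Y\setminus C)$. A $k$-coloring $c$ of the blocks extends to $z$ if and only if $c(A)\ne c(C)$. So the algorithm must recolor a vertex of $A\cup Y$, and with it a class of $m$ vertices.

One of the $M$ subsets of $Y$ of size $k/2$ is never used as $C$. Giving it the colors of $A$ shows that the final graph is $k$-colorable. The graph has $2km+M-1\le n$ vertices, and we pad it with isolated ones. Take as bags the pairs of consecutive layers, and place the sets $A\cup Y\cup\{z\}$ between the two blocks. All bags have size at most $2k$.

The algorithm makes at least $m(M-1)=\Omega(n2^k/k^{3/2})$ recolorings. ∎

Taking the largest even $k$ with $2^{k+1}\le n$ gives the bound $\Omega(n/\log^{3/2}n)$ stated in the introduction. The same proof applies to randomized algorithms if the adversary sees their colorings.
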